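\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title{\textbf{Gaussian fluctuation bounds and long-time tails for the parabolic semigroup in stochastic homogenization with correlated coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
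\maketitle

\begin{abstract}
We consider the parabolic corrector problem when the coefficients are a Lipschitz function of a Gaussian field with covariance $O(|x|^{-\beta})$, $\beta>0$. We bound all moments of the time dependent flux against arbitrary test functions. This removes the logarithmic losses from a theorem of Clozeau and gives the decay of the semigroup at the optimal rate with exactly Gaussian moments, for every $\beta$. We show that Gaussian bounds at the natural scale hold uniformly in time, at every ellipticity contrast, if and only if $\beta\ge2$ for scalar equations and $\beta\ge d$ for systems. We also identify the leading order of the semigroup at arbitrary contrast, which gives the exact long-time tail and shows that both the rate and the integrability are optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

For a stationary, ergodic and uniformly elliptic coefficient field $a$, the theorem of Kozlov \cite{Ko} and of Papanicolaou and Varadhan \cite{PV} says that $\Lc:=-\nabla\cdot a\nabla$ acts on large scales like a constant-coefficient operator $\bar\Lc:=-\nabla\cdot\bar a\nabla$. In a direction $e$ one has $\bar ae=\av{a(e+\nabla\varphi)}$, where the corrector $\varphi$ is the sublinear solution of $-\nabla\cdot a(e+\nabla\varphi)=0$. Quantitative results rest on cancellations in spatial averages of the gradient and the flux of $\varphi$. The contributions of the different scales can be separated by reaching $\varphi$ through the evolution
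\begin{equation}\label{eq:phi}
\partial_t\phi-\nabla\cdot a(e+\nabla\phi)=0,\qquad \phi(0)=0 .
\end{equation}
Its time derivative $u:=\partial_t\phi=e^{-t\Lc}\nabla\cdot(ae)$ is called the semigroup, and $q:=a(e+\nabla\phi)$ the time dependent flux.

\medskip

After the work of Mourrat \cite{Mo}, the optimal decay of $u$ was proved by Gloria, Neukamm and Otto \cite{GNO15} for discrete equations with a spectral gap. For a finite range of dependence it is due to Gloria and Otto \cite{GO}; see also \cite[Chapter 9]{AKM}. These authors obtain stretched exponential moments of every order $\alpha<2$. Gaussian coefficient fields with covariance $O(|x|^{-\beta})$ were treated by Clozeau. In the notation of Section \ref{sec:ass}, the first estimate of his main theorem \cite[Theorem 1]{Cl} reads, for $1\le r\le\sqrt T$,
\begin{equation}\label{eq:Cl}
\big|\big(q(T)-\av{q(T)},\nabla\phi(T)\big)\star G_r\big|\le\mathcal C\,r^{-\frac d2}\mu_\beta(T)\big(1+\log^2\tfrac{\sqrt T}r\big),
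\end{equation}
where $\av{\exp(\mathcal C^\alpha/C)}\le2$ for $\alpha<(\frac12+2\frac{d+1}{\beta\wedge d})^{-1}$. This exponent is below $\frac25$ and tends to zero with $\beta$. It is pointed out in \cite{Cl} that neither the logarithm nor the exponent should be optimal.

More is known for the elliptic corrector in correlated media. The optimal scaling is in \cite{GNO21}. Optimal deviation bounds for small $\beta$ are due to Fischer and Otto \cite{FO}, and Armstrong and Kuusi \cite{AK} obtain estimates that are sharp in both respects for a general class of Gaussian fields. For the parabolic problem we know of no improvement of \cite{Cl}.

\medskip

This paper contains three results, all under the hypotheses of \cite[Theorem 1]{Cl}.
\begin{itemize}
\item[(i)] Theorem \ref{th:1} bounds every moment of the flux against every test function. In particular \eqref{eq:Cl} holds without the logarithm and with $\alpha=2$. For any fixed moment, the growth in $T$ disappears altogether. The semigroup decays at the rate found in \cite{Cl}, with $\alpha=2$.
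\item[(ii)] Theorem \ref{th:2} identifies the leading order of $q$ and $u$. It gives the exact asymptotics of $\av{u(T)^2}$ at arbitrary contrast, whereas the discussion of optimality in \cite{Cl} concerns the first order in small contrast. For $\beta>d$ this is the long-time tail $T^{-1-d/2}$ predicted by mode-coupling theory \cite{EMDB}.
\item[(iii)] One may hope for Gaussian moments and no growth in $T$ simultaneously. Theorem \ref{th:1} proves this for $\beta\ge2$ (scalar equations) and $\beta\ge d$ (systems). Theorem \ref{th:3} disproves it for every smaller $\beta$.
\end{itemize}

We use a transportation inequality in place of the logarithmic Sobolev inequality of \cite{Cl}. The passage from couplings to concentration goes back to Marton \cite{Ma}, and the Gaussian coupling is Talagrand's \cite{Ta}. We combine it with a perturbative annealed Meyers estimate, a tool due to Duerinckx and Otto \cite{DO} and Josien and Otto \cite{JO}. The point is that this estimate holds for any law of the coefficients, and hence after conditioning on a rare event. Theorem \ref{th:2} adapts to the parabolic problem the Malliavin approach to elliptic fluctuations of \cite{DO} and of Duerinckx, Fischer and Gloria \cite{DFG}, where the tensors $K$ and $Q$ below already appear. For a finite range of dependence, related statements are \cite[Theorems 1 and 2]{GO}. Theorem \ref{th:3} is built on the singular solutions of Meyers \cite{Me} and De Giorgi \cite{DG}.

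\medskip

Section \ref{sec:2} contains the assumptions and the results. Section \ref{sec:3} explains the strategy and states the auxiliary results. Proofs are in Section \ref{sec:4}, and the Gaussian tools are in Appendix \ref{app}.

\section{Assumptions, notations and main results}\label{sec:2}

We use scalar notation. Statements hold for systems as well, unless they are restricted to scalar equations.

\subsection{Assumptions and notations}\label{sec:ass}

\textbf{Assumptions on the coefficient field.} Let $d\ge2$ and $a(x)=A(g(x))$. The map $A:\R^k\to\R^{d\times d}$ is Lipschitz and, for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:ell}
\xi\cdot A(s)\xi\ge\lambda|\xi|^2,\qquad |A(s)\xi|\le|\xi| .
\end{equation}
The field $g:\R^d\to\R^k$ is centered, stationary, Gaussian and jointly measurable, and it generates the $\sigma$-algebra. Its (continuous) covariance $c(x)=\av{g(0)\otimes g(x)}$ satisfies
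\begin{equation}\label{eq:cov}
|c(x)|\le(1+|x|)^{-\beta}\qquad\text{for some }\beta>0 .
\end{equation}
Since $c$ vanishes at infinity, $g$ is mixing. After restricting $A$ to the range of $c(0)$, we may assume that $c(0)$ is invertible. Then $A$ is almost surely differentiable at $g(x)$.

\medskip\noindent
\textbf{General notations.} Constants in $\lesssim$ depend only on $d,\lambda,\beta,k$, the Lipschitz constant of $A$ and the size of the system, unless indicated otherwise. For random variables we set
$$\|X\|_p:=\av{|X|^p}^{1/p},\qquad\|X\|_{\psi_2}:=\sup_{p\ge2}p^{-1/2}\|X\|_p .$$
Thus $\|X\|_{\psi_2}\lesssim1$ means $\av{\exp(|X|^2/C)}\le2$. Stationary fields inside such norms are evaluated at the origin. We write
$$f^L:=L^{-d}f(\cdot/L),\qquad G_r:=r^{-d}e^{-|\cdot|^2/r^2},\qquad \square_n:=n+[-\tfrac12,\tfrac12)^d,\qquad [F]_n:=\|F\|_{L^2(\square_n)}\quad(n\in\mathbb Z^d).$$
The scaling functions are, for arguments at least $1$,
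$$m(s):=\begin{cases}s^{d-\beta}&\beta<d,\\ \log(1+s)&\beta=d,\\1&\beta>d,\end{cases}\qquad
\xi_{d,\beta}(r):=\begin{cases}r^{1-\beta/2}&\beta<2,\\ \log^{1/2}(1+r)&\beta=2<d\text{ or }d=2<\beta,\\ \log(1+r)&\beta=d=2,\\1&\beta>2,\ d>2,\end{cases}$$
$$\pi_*(r):=\frac{r^d}{m(r)},\qquad\mu_\beta(T):=m(\sqrt T)^{\frac12},\qquad\eta_\beta(T):=T^{-\frac12}\pi_*(\sqrt T)^{-\frac12}.$$
For large arguments the last four agree with those of \cite{Cl} up to constants.

\medskip\noindent
\textbf{Homogenization theory.} Fix a unit vector $e$. Let $\phi$ be the solution of \eqref{eq:phi} with uniformly locally finite energy. Note that $u=\nabla\cdot q$. Our main object is the centered stationary field
$$Z(T):=\big(q(T)-\av{q(T)},\,\nabla\phi(T)\big).$$
It is tested against pairs $f=(f_1,f_2)$ of deterministic vector fields.

The correctors and flux correctors of the transposed field $a^*$ are denoted by $\varphi_i^*$ and $\sigma_i^*$. The latter are skew-symmetric and $a^*(e_i+\nabla\varphi_i^*)=\bar a^*e_i+\nabla\cdot\sigma_i^*$; see \cite[Lemma 1]{GNO20}. The fields $\varphi,\varphi_i^*,\sigma_i^*$ are normalized to have mean zero on $B_1$. Recall that $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$ and $|\bar a|\le1/\lambda$. We define a stationary field of $d\times k$ matrices and its mean by
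\begin{equation}\label{eq:M}
M_{il}:=(e_i+\nabla\varphi_i^*)\cdot\partial_lA(g)(e+\nabla\varphi),\qquad K:=\av M .
\end{equation}
Finally, for a vector-valued tempered distribution $W$, the homogenized evolution driven by $W$ is
$$\bar u_W(t):=e^{-t\bar\Lc}\nabla\cdot W,\qquad\bar\phi_W(t):=\int_0^t\bar u_W(s)\,ds,\qquad\bar Z_W:=(\bar a\nabla\bar\phi_W+W,\nabla\bar\phi_W).$$

\subsection{Quantitative results}

\begin{theorem}[Fluctuations of the time dependent flux]\label{th:1}
There is $\beta_0=\beta_0(d,\lambda)\in(0,d)$, with $\beta_0<2$ for scalar equations, such that the following holds with $\delta:=(\beta_0-\beta)_+$. For all $T\ge1$, $p\ge2$ and $f\in L^1\cap L^2(\R^d)$,
\begin{equation}\label{eq:main}
\Big\|\int f\cdot Z(T)\Big\|_p^2\lesssim p\int m(1+|x|)\Big(1+\frac{p^{1/\beta}\wedge\sqrt T}{1+|x|}\Big)^{\delta}|f(x)|^2\,dx .
\end{equation}
\end{theorem}

No regularity of $f$ is required. The two estimates of \cite[Theorem 1]{Cl} now take the following form.

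\begin{cor}\label{cor:1}
Let $r,T\ge1$ and $p\ge2$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:c1}
\|Z(T)\star G_r\|_p\lesssim\sqrt p\;\pi_*(r)^{-\frac12}\Big(1+\frac{p^{1/\beta}\wedge\sqrt T}r\Big)^{\frac\delta2}.
\end{equation}
In particular $\|Z(T)\star G_r\|_{\psi_2}\lesssim r^{-d/2}\mu_\beta(T)$ for $r\le\sqrt T$.
\item[(ii)] Let $T\le r^2$ and $|f(x)|\le(1+|x|)^{1-d}\wedge r(1+|x|)^{-d}$. If the equation is scalar, or $d=2$, or $\beta\ge\beta_0$, then
\begin{equation}\label{eq:c2}
\Big\|\int f\cdot Z(T)\Big\|_{\psi_2}\lesssim\xi_{d,\beta}(r).
\end{equation}
In the remaining case $\|\int f\cdot Z(T)\|_p\lesssim p^{\beta_0/(2\beta)}\xi_{d,\beta}(r)$.
\end{itemize}
\end{cor}

Up to a constant, the test functions in the second part of \cite[Theorem 1]{Cl} satisfy the hypothesis of (ii). Part (ii) removes the extra logarithm which that theorem has for $d=2$ and $\beta<2$. It gives the order $\alpha=2$, or $\alpha=2\beta/\beta_0>2\beta/d$ in the remaining case.

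\begin{cor}[Decay of the semigroup]\label{cor:2}
For all $\beta>0$, $T\ge1$ and $R\ge\sqrt T$,
$$\Big\|\Big(\fint_{B_R}|u(T)|^2+T|\nabla u(T)|^2\Big)^{\frac12}\Big\|_{\psi_2}\lesssim\eta_\beta(T).$$
\end{cor}

The second theorem describes the leading order.

\begin{theorem}[Scaling limit]\label{th:2}
Let $t>0$ and $f\in C_c^\infty(\R^d)$.
\begin{itemize}
\item[(i)] If $\beta\le d$, then as $L,T\to\infty$,
$$\Big\|\int f^L\cdot(Z-\bar Z_{Kg})(tL^2)\Big\|_2=o\big(\pi_*(L)^{-\frac12}\big),\qquad\|u(T)-\bar u_{Kg}(T)\|_2=o(\eta_\beta(T)).$$
\item[(ii)] If $\beta>d$, there is a symmetric matrix $Q\ge K(\int c)K^*$, given by \eqref{eq:Q}, with the following property. If $W$ is a Gaussian white noise with covariance $Q$, then
$$L^{\frac d2}\int f^L\cdot Z(tL^2)\to\int f\cdot\bar Z_W(t),\qquad\frac{u(T,0)}{\eta_\beta(T)}\to\bar u_W(1,0)$$
in law, with convergence of second moments. The first limit holds jointly for finitely many pairs $(t,f)$.
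\end{itemize}
\end{theorem}

\begin{cor}[Long-time tail]\label{cor:3}
Consider a scalar equation with $k=1$. If $\beta\le d$, assume that $|x|^\beta c(x)\to c_\infty>0$ at infinity. Let $\bar s$ be the symmetric part of $\bar a$, let $\bar\Gamma_t$ be the heat kernel of $\bar\Lc$, and set $\Psi:=-(K\cdot\nabla)^2\bar\Gamma_2$. Then
$$\lim_{T\to\infty}\frac{\av{u(T)^2}}{\eta_\beta(T)^2}=\Lambda:=\begin{cases}c_\infty\int|y|^{-\beta}\Psi(y)\,dy&\beta<d,\\ c_\infty|\mathbb S^{d-1}|\,\Psi(0)&\beta=d,\\ \frac14(8\pi)^{-d/2}(\det\bar s)^{-1/2}\operatorname{tr}(\bar s^{-1}Q)&\beta>d,\end{cases}$$
and $u(T,0)/\eta_\beta(T)$ converges in law to a centered Gaussian of variance $\Lambda$. We have $\Lambda>0$ if $A$ is symmetric, $A'$ is positive definite almost everywhere and, when $\beta>d$, $\int c>0$.
\end{cor}

\begin{rem}
When $\Lambda>0$, the rate in Corollary \ref{cor:2} cannot be improved. At this rate no uniform stretched exponential moment of order $\alpha>2$ can hold, because the Gaussian limit would inherit it.

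Suppose also that $a$ is symmetric and that the drift $\nabla\cdot(ae)$ is square integrable, with spectral measure $\nu$ as in \cite[Corollary 6]{Cl}. Then $\av{u(T)^2}=\int e^{-2T\mu}\nu(d\mu)$. Karamata's theorem \cite[XIII.5]{Fe} turns the upper bound on $\nu$ given there into the equivalent
$$\nu([0,\mu])\sim\frac{2^\varrho\Lambda}{\Gamma(1+\varrho)}\,\eta_\beta(1/\mu)^2\quad(\mu\downarrow0),\qquad\varrho:=1+\tfrac{\beta\wedge d}2 .$$
\end{rem}

Set $\beta_c:=2$ for scalar equations and $\beta_c:=d$ for systems, so that $\beta_0<\beta_c$. If $\beta\ge\beta_c$, then $\delta=0$ for every $\lambda$, and \eqref{eq:c1} becomes
\begin{equation}\label{eq:clean}
\sup_{T\ge1}\|Z(T)\star G_r\|_{\psi_2}\lesssim\pi_*(r)^{-\frac12}.
\end{equation}
The last theorem shows that this range is exact.

\begin{theorem}[Necessity of the growth in time]\label{th:3}
Let $\beta<\beta_c$, $\theta\in(0,1)$ and $\varepsilon>0$. There is a symmetric ensemble satisfying \eqref{eq:ell} and \eqref{eq:cov}, scalar or with $d$ unknowns respectively, such that for some $e$, all large $L$ and $r=L^\theta$,
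$$\sup_{L^2/2\le T\le L^2}\|\nabla\phi(T)\star G_r\|_{\psi_2}\ge L^{-\varepsilon}\,\pi_*(r)^{-\frac12}\Big(\frac Lr\Big)^{\frac{\beta_c-\beta}2}.$$
\end{theorem}

\begin{rem}
Thus \eqref{eq:clean} fails for every $\beta<\beta_c$, and $\beta_0$ must approach $\beta_c$ as $\lambda\downarrow0$. For systems the lower bound equals $L^{-\varepsilon}r^{-d/2}\mu_\beta(L^2)$. The factor $\mu_\beta(T)$ of \eqref{eq:Cl}, which is unnecessary for fixed moments, is therefore the right power of $T$ for Gaussian moments at arbitrary contrast. Testing with $rG_r$ for small $\theta$ and $\varepsilon$ also shows that \eqref{eq:c2}, at scale $L$, can fail for systems whenever $d\ge3$ and $\beta<d$.

We do not determine the best $\beta_0$ for a given $\lambda$, we give no rate in Theorem \ref{th:2}, and we do not treat the non-Gaussian ensembles discussed in \cite[Section 2.3]{Cl}.
\end{rem}

\section{Structure of the proof}\label{sec:3}

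\subsection{Main steps and heuristic arguments}

\textbf{Reduction to the resolvent.} By analyticity, $\phi(T)$ is an average of correctors $\phi_z$ with a complex mass $|z|\ge1/T$, against a measure of bounded total variation. Estimates that are uniform in $z$ therefore pass to $\phi(T)$ without loss. This avoids the singularity at $t=0$ and the time integrals that produce logarithms.

\medskip\noindent
\textbf{Conditioning on a rare event.} To bound the $p$-th moment of an observable, it suffices to bound the shift of its mean under conditioning on an event of probability at least $e^{-p}$. The conditioned field $g'$ can be coupled with $g$ so that $g'-g$ has Cameron--Martin norm of order $\sqrt p$. The observable then changes by exactly
$$\int(f_1+\nabla v')\cdot(a'-a)(e+\nabla\phi_z),$$
where $v'$ solves a dual problem in the conditioned medium $a'$, while $\phi_z$ belongs to the \emph{unconditioned} medium $a$. The last factor has bounded moments of all orders, whatever $p$ is. Hence we need only slightly more than two moments of $\nabla v'$, and Meyers' argument provides them for any law. Large-scale regularity of $a'$ is needed only to insert the weight $m$ when $\beta<\beta_0$. It is available above the scale $p^{1/\beta}\wedge\sqrt T$, which explains the form of \eqref{eq:main}.

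\medskip\noindent
\textbf{The leading order.} The same identity gives the Malliavin derivative. A two-scale expansion of the dual problem shows that this derivative is, to leading order, the field $M$ times a slowly varying deterministic function. Theorem \ref{th:2} then follows from mixing.

\subsection{Deterministic results}

Let $\theta_0:=\lambda^2/4$ and $\Sigma:=\{z\ne0:|\arg z|\le\frac\pi2+\theta_0\}$. Let $\gamma_T$ be the boundary of $\{z\in\Sigma:|z|\ge1/T\}$, oriented upwards. For $z\in\Sigma$ we always write
$$\ell:=|z|^{-1/2},\qquad\D v:=(v/\ell,\nabla v).$$
On $\gamma_T$ we have $\ell\le\sqrt T$, and by scaling
\begin{equation}\label{eq:gam}
\int_{\gamma_T}|e^{zT}|\,\frac{|dz|}{|z|}\lesssim1,\qquad\int_{\gamma_T}|e^{zT}|\,\ell\,|dz|\lesssim T^{-\frac12}.
\end{equation}
For $F=(F_0,F')$ we consider
\begin{equation}\label{eq:res}
zv-\nabla\cdot a\nabla v=\nabla\cdot F'-F_0/\ell
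\end{equation}
and set $\mathcal T_aF:=\D v$. The solution for $F=(0,ae)$ is denoted by $\phi_z$. In this subsection, coefficient fields are only assumed to satisfy the bounds \eqref{eq:ell}. The dot product is bilinear on complex vectors.

\begin{lemma}[Localized energy estimates and contour formula]\label{lem:1}
There is $c_0=c_0(\lambda)>0$ with the following properties, where $\zeta$ is a positive weight.
\begin{itemize}
\item[(i)] If $|\nabla\log\zeta|\le c_0/\ell$ and $\zeta F\in L^2$, then \eqref{eq:res} has a unique solution with $\zeta\D v\in L^2$, and $\|\zeta\D v\|_{L^2}\lesssim\|\zeta F\|_{L^2}$.
\item[(ii)] For all $T>0$,
\begin{equation}\label{eq:cont}
(q(T),\nabla\phi(T))=\frac1{2\pi i}\int_{\gamma_T}e^{zT}\big(a(e+\nabla\phi_z),\nabla\phi_z\big)\frac{dz}z .
\end{equation}
\item[(iii)] If $|\nabla\log\zeta|\le c_0/\sqrt T$, then
$$\|\zeta u(T)\|_{L^2}\lesssim T^{-\frac12}\|\zeta\|_{L^2},\qquad\|\zeta\nabla e^{-T\Lc}u_0\|_{L^2}\lesssim T^{-\frac12}\|\zeta u_0\|_{L^2}.$$
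Moreover, the solution of $\partial_tv+\Lc v=\nabla\cdot S$, $v(0)=0$, satisfies $\int_0^T\|\zeta\nabla v\|_{L^2}^2\lesssim\int_0^T\|\zeta S\|_{L^2}^2$.
\end{itemize}
\end{lemma}

For a random field $F$ on an arbitrary probability space with expectation $\E$, set
$$\|F\|_{\X_s}^2:=\sum_{n\in\mathbb Z^d}\big(\E[F]_n^s\big)^{2/s}.$$
The next lemma is a complex-mass version of the perturbative estimate of \cite{DO,JO}.

\begin{lemma}[Annealed Meyers estimate]\label{lem:2}
There is $s_0=s_0(d,\lambda)>2$ such that $\|\mathcal T_aF\|_{\X_{s_0}}\lesssim\|F\|_{\X_{s_0}}$ for all $z\in\Sigma$ and every joint law of $(a,F)$.
\end{lemma}

For compactly supported $f\in L^2$ we define the observable
$$Y_z(a):=\int f_1\cdot a(e+\nabla\phi_z)+f_2\cdot\nabla\phi_z .$$
Exact identities of the following kind are classical; compare the discussion of the commutator in \cite{GO}.

\begin{lemma}[Comparison of two media]\label{lem:3}
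Let $a,a'$ be two coefficient fields, let $\phi_z$ correspond to $a$, and let $v'$ solve $zv'-\nabla\cdot a'^*\nabla v'=\nabla\cdot(a'^*f_1+f_2)$. Then
\begin{equation}\label{eq:two}
Y_z(a')-Y_z(a)=\int(f_1+\nabla v')\cdot(a'-a)(e+\nabla\phi_z).
\end{equation}
\end{lemma}

\subsection{Large-scale regularity results}

We use three known facts. In the first two, $v$ is $a$-harmonic or $a^*$-harmonic in $B_R$.
\begin{itemize}
\item[(R1)] There is $\kappa_0=\kappa_0(d,\lambda)\in(0,d)$ such that $\int_{B_r}|\nabla v|^2\lesssim(r/R)^{\kappa_0}\int_{B_R}|\nabla v|^2$ for all $r\le R$. This is the hole-filling estimate. For scalar equations, the De Giorgi--Nash theorem and Caccioppoli's inequality give $\kappa_0>d-2$.
\item[(R2)] There is a random radius $r_*=r_*(a)\ge1$ such that $\fint_{B_r}|\nabla v|^2\lesssim\fint_{B_R}|\nabla v|^2$ for $r_*\le r\le R$. All moments of $r_*$ are bounded, and $\|r_*\|_p\lesssim p^{1/\beta}$ if $\beta<d$. See \cite{GNO20}, in the form \cite[Lemma 1]{GNO21}.
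\item[(R3)] For all $n$, $\|[(\varphi,\varphi^*,\sigma^*)]_n\|_2\lesssim\xi_{d,\beta}(1+|n|)$. See \cite[Theorem 2]{GNO21}.
\end{itemize}
We fix $\kappa\in(0,\kappa_0)$, with $\kappa>d-2$ in the scalar case, and define $\beta_0:=d-\kappa$. Set
$$\Phi_\rho(s):=s^{\kappa_0}(s+\rho)^{d-\kappa_0},\qquad w_\rho(s):=m(s)(1+\rho/s)^\delta .$$
If $\delta>0$, then $\beta<d$ and $w_\rho(s)=s^\kappa(s+\rho)^{d-\beta-\kappa}$. In all cases
\begin{equation}\label{eq:w}
w_\rho(s)\le w_\rho(t)\lesssim(t/s)^dw_\rho(s)\qquad(1\le s\le t).
\end{equation}

\begin{lemma}[Regularity for the resolvent]\label{lem:4}
Let $z\in\Sigma$ and $r_0:=r_*\wedge\ell$.
\begin{itemize}
\item[(i)] If $zv-\nabla\cdot a\nabla v=0$ in $B_R$, or if the same holds with $a^*$, then for $0<r\le R$,
$$\int_{B_r}|\D v|^2\lesssim\frac{\Phi_{r_0}(r)}{\Phi_{r_0}(R)}\int_{B_R}|\D v|^2 .$$
\item[(ii)] All moments of $[\nabla\phi_z]_n$, $[\nabla\varphi]_n$ and $[\nabla\varphi^*]_n$ are bounded uniformly in $z$ and $n$. For every $p<\infty$, $\|[\nabla\phi_z-\nabla\varphi]_0\|_p\to0$ as $z\to0$ in $\Sigma$.
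\end{itemize}
\end{lemma}

\begin{lemma}[Weighted estimate on the dual problem]\label{lem:5}
There is $s_1=s_1(d,\lambda,\beta)>2$ with the following property. Let $z\in\Sigma$ and $\rho\ge1$, and let $a'$ be a random field whose law is absolutely continuous with respect to that of $a$. If $\delta>0$, assume that $\E(r_*(a')\wedge\ell)^d\lesssim\rho^d$. If $F$ is random and $|F|\le|f|$ with $f\in L^2$ deterministic, then
$$\sum_nw_\rho(1+|n|)\big(\E[\mathcal T_{a'^*}F]_n^{s_1}\big)^{2/s_1}\lesssim\int w_\rho(1+|x|)|f|^2 .$$
\end{lemma}

\subsection{Control of the fluctuations of the flux}

\begin{proposition}[Effect of conditioning]\label{prop:1}
Let $z\in\Sigma$, $p\ge2$ and $\rho\ge1\vee(p^{1/\beta}\wedge\ell)$. For every event $E$ with $\Pm(E)\ge e^{-p}$,
$$\big|\av{Y_z\,|\,E}-\av{Y_z}\big|^2\lesssim p\int w_\rho(1+|x|)|f|^2 .$$
\end{proposition}

For $t>0$ and $f\in C_c^\infty$, define the Schwartz field
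\begin{equation}\label{eq:U}
U:=f_1+\nabla\int_0^te^{-s\bar\Lc^*}\nabla\cdot(\bar a^*f_1+f_2)\,ds,\qquad\text{so that}\quad\int f^L\cdot\bar Z_W(tL^2)=\int U^L\cdot W .
\end{equation}
The Malliavin derivative $D$ and the space $\Hf$ are recalled in Appendix \ref{app}.

\begin{proposition}[Leading order of the derivative]\label{prop:2}
The centered variable $X_L:=\pi_*(L)^{1/2}\int f^L\cdot Z(tL^2)$ belongs to $\mathbb D^{1,2}$, and
\begin{equation}\label{eq:DX}
\lim_{L\to\infty}\big\langle\|DX_L-\pi_*(L)^{1/2}M^*U^L\|_\Hf^2\big\rangle=0 .
\end{equation}
\end{proposition}

\section{Proofs}\label{sec:4}

\subsection{Proof of the deterministic results}

Let $\lambda_0:=\lambda^2/8$. Set $\varsigma:=e^{-2i\theta_0}$ if $\operatorname{Im}z\ge0$, and $\varsigma:=e^{2i\theta_0}$ otherwise. Then $\operatorname{Re}(\varsigma z)\ge|z|\sin\theta_0$ and $|\varsigma-1|\le2\theta_0$. Hence $\mathbf a:=\varsigma\operatorname{diag}(z/|z|,a)$ satisfies
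\begin{equation}\label{eq:acc}
|\mathbf a|\le1,\qquad\operatorname{Re}(\bar\xi\cdot\mathbf a\xi)\ge\lambda_0|\xi|^2\quad\text{for complex }\xi .
\end{equation}
The lower bound also holds with $\bar a$ in place of $a$, since $\lambda-2\theta_0/\lambda=\lambda/2$. Equation \eqref{eq:res} means that $\int\D\chi\cdot(\mathbf a\D v+\varsigma F)=0$ for all test functions $\chi$.

\subsubsection{Proof of Lemma \ref{lem:1}: Localized energy estimates}

\textbf{Step 1. Proof of (i).} Write $v=\zeta^{-1}\tilde v$ and $\chi=\zeta\tilde\chi$. Then
$$|\zeta\D v-\D\tilde v|\le c_0|\D\tilde v|,\qquad|\zeta^{-1}\D\chi-\D\tilde\chi|\le c_0|\D\tilde\chi| .$$
If $2c_0+c_0^2\le\lambda_0/2$, the form $(\tilde v,\tilde\chi)\mapsto\int\overline{\D\chi}\cdot\mathbf a\D v$ is therefore bounded and coercive on $H^1$ for the norm $\|\D\cdot\|_{L^2}$. The Lax--Milgram theorem gives (i). The solution does not depend on the weight, because the minimum of two admissible weights is admissible.

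\medskip\noindent
\textbf{Step 2. Proof of (ii) and (iii).} The last estimate of (iii) follows by testing with $\zeta^2v$ and using Gronwall's lemma. By (i) with $\zeta=1$, the operator $\Lc$ is sectorial, and Dunford's formulas read
$$e^{-T\Lc}=\frac1{2\pi i}\int_{\gamma_T}e^{zT}(z+\Lc)^{-1}dz,\qquad\int_0^Te^{-t\Lc}dt=\frac1{2\pi i}\int_{\gamma_T}e^{zT}(z+\Lc)^{-1}\frac{dz}z .$$
Apply them to $\nabla\cdot(1_{B_N}ae)$ and let $N\to\infty$, using (i) and the parabolic estimate with a decaying exponential weight. This expresses $u(T)$ and $\phi(T)$ as integrals of $\phi_z$. Since $\frac1{2\pi i}\int_{\gamma_T}e^{zT}\frac{dz}z=1$, we obtain \eqref{eq:cont}.

Finally, (i) gives $\|\zeta\phi_z\|_{L^2}\lesssim\ell\|\zeta\|_{L^2}$ and $\|\zeta\nabla(z+\Lc)^{-1}u_0\|_{L^2}\lesssim\ell\|\zeta u_0\|_{L^2}$ on $\gamma_T$. The first two estimates of (iii) follow from \eqref{eq:gam}.\qed

\subsubsection{Proof of Lemma \ref{lem:2}: Annealed Meyers estimate}

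Let $\Pi$ be the orthogonal projection of $L^2$ onto $\D H^1$. Its symbol $(1,i\ell\xi)\otimes(1,-i\ell\xi)/(1+\ell^2|\xi|^2)$ satisfies the Mikhlin conditions of all orders, uniformly in $\ell$. Hence $\Pi$ is bounded on $L^2(\omega)$ for each Muckenhoupt weight $\omega\in A_2$, with a bound that depends only on $d$ and the $A_2$ constant \cite{KW}.

\medskip\noindent
\textbf{Step 1. $\Pi$ is bounded on $\X_4$.} Given $\omega\in A_2$, let $\tilde\omega$ equal $\fint_{\square_n}\omega$ on $\square_n$. For a cube $P$, let $P'$ be a smallest cube that contains $P$ and is a union of cells $\square_n$. Then $\fint_P\tilde\omega\lesssim\fint_{P'}\omega$ and, by Jensen's inequality, $\fint_P\tilde\omega^{-1}\lesssim\fint_{P'}\omega^{-1}$. So the $A_2$ constant of $\tilde\omega$ is controlled by that of $\omega$. Viewing $[F]$ as a step function, we get
$$\int[\Pi F]^2\omega=\int|\Pi F|^2\tilde\omega\le C\int|F|^2\tilde\omega=C\int[F]^2\omega .$$
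By the vector-valued form of Rubio de Francia's extrapolation theorem \cite[Corollary 3.12]{CMP}, such an inequality for all $\omega\in A_2$ implies
$$\Big\|\Big(\sum_j[\Pi F_j]^4\Big)^{\frac14}\Big\|_{L^2}\le C_d\Big\|\Big(\sum_j[F_j]^4\Big)^{\frac14}\Big\|_{L^2}.$$
This is the claim for random fields with finitely many values, and the general case follows by density.

\medskip\noindent
\textbf{Step 2. Conclusion.} The norm of $\Pi$ on $\X_2$ is $1$. By the Riesz--Thorin theorem for mixed norms, its norm on $\X_s$ is at most $C_d^{2-4/s}$ for $2\le s\le4$. By \eqref{eq:acc}, the matrix $B:=\mathrm{Id}-\lambda_0\mathbf a$ satisfies $|B|\le(1-\lambda_0^2)^{1/2}$. Equation \eqref{eq:res} is equivalent to
$$\D v=\Pi B\,\D v-\lambda_0\varsigma\,\Pi F .$$
Choose $s_0>2$ with $C_d^{2-4/s_0}(1-\lambda_0^2)^{1/2}<1$ and sum the Neumann series.\qed

\subsubsection{Proof of Lemma \ref{lem:3}: Comparison of two media}

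The difference $\psi:=\phi_z(a')-\phi_z(a)$ solves $z\psi-\nabla\cdot a'\nabla\psi=\nabla\cdot S$, where $S:=(a'-a)(e+\nabla\phi_z)$. Moreover
$$Y_z(a')-Y_z(a)=\int f_1\cdot S+\int(a'^*f_1+f_2)\cdot\nabla\psi .$$
By Lemma \ref{lem:1}(i) with the weights $e^{\pm c_0|x|/\ell}$, we may test the equations for $\psi$ and $v'$ against each other. This gives
$$\int(a'^*f_1+f_2)\cdot\nabla\psi=-\int\big(zv'\psi+\nabla v'\cdot a'\nabla\psi\big)=\int\nabla v'\cdot S,$$
and \eqref{eq:two} follows.\qed

\subsection{Proof of the large-scale regularity results}

\subsubsection{Proof of Lemma \ref{lem:4}: Regularity for the resolvent}

In this proof we write $|F|_s:=(\fint_{B_s}|F|^2)^{1/2}$.

\medskip\noindent
\textbf{Step 1. Scales below $\ell$.} Let $r\le R\le\ell$ and $\sigma\in[0,d/2]$. Suppose that $|\nabla v|_s\lesssim(t/s)^\sigma|\nabla v|_t$ whenever $v$ is $a$-harmonic in $B_t$ and $r\le s\le t\le R$. We claim that, for a constant vector $\xi$,
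\begin{equation}\label{eq:pert}
zv-\nabla\cdot a(\xi+\nabla v)=0\text{ in }B_R\quad\Longrightarrow\quad|\D v|_r\lesssim(R/r)^\sigma\big(|\D v|_R+|\xi|\big).
\end{equation}
At the cost of a constant we may assume $R\le\epsilon\ell$, with $\epsilon$ small and fixed below. Consider the radii $R_j:=2^{-j}R\ge r$, and set $S:=\max_j2^{-j\sigma}|\D v|_{R_j}$. Let $v_j\in H_0^1(B_{R_j})$ solve $\Lc v_j=-zv$. The energy and Poincar\'e inequalities give
$$|\nabla v_j|_{R_j}\lesssim R_j\ell^{-2}|v|_{R_j}\le\epsilon2^{-j}2^{j\sigma}S .$$
On $B_{R_j}$ we decompose
$$v+\xi\cdot x=(v+\xi\cdot x-v_0)+\sum_{i=1}^j(v_{i-1}-v_i)+v_j .$$
The first term is $a$-harmonic in $B_R$, and the $i$-th summand is $a$-harmonic in $B_{R_i}$. Therefore
$$2^{-j\sigma}|\nabla v|_{R_j}\lesssim|\nabla v|_R+|\xi|+\epsilon S .$$
Poincar\'e's inequality on the successive balls gives $|v|_{R_j}\lesssim|v|_R+\sum_{i\le j}R_i|\nabla v|_{R_i}$, hence $2^{-j\sigma}|v/\ell|_{R_j}\lesssim|v/\ell|_R+\epsilon S$. Thus $S\lesssim|\D v|_R+|\xi|+\epsilon S$. Absorbing the last term proves \eqref{eq:pert}.

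\medskip\noindent
\textbf{Step 2. Proof of (i).} We have $\Phi_{r_0}(s)\simeq s^{\kappa_0}r_0^{d-\kappa_0}$ for $s\le r_0$, and $\Phi_{r_0}(s)\simeq s^d$ for $s\ge r_0$. It suffices to treat $r$ and $R$ in the same one of the ranges $(0,r_0]$, $[r_0,\ell]$, $[\ell,\infty)$.

In the first range, use \eqref{eq:pert} with $\sigma=(d-\kappa_0)/2$ and (R1). The second range is trivial unless $r_0=r_*$, and then we use \eqref{eq:pert} with $\sigma=0$ and (R2). In the third range we may assume $r\le R/2$. Testing the equation with $\chi^2\bar v$ for a cutoff $\chi$ gives
$$\int\chi^2|\D v|^2\lesssim\int|\nabla\chi|^2|v|^2\le\ell^2\int|\nabla\chi|^2|\D v|^2 .$$
Iterating with $d$ nested cutoffs yields $\int_{B_{R/2}}|\D v|^2\lesssim(\ell/R)^{2d}\int_{B_R}|\D v|^2$, and $(\ell/R)^{2d}\le(r/R)^d$.

\medskip\noindent
\textbf{Step 3. Proof of (ii).} Lemma \ref{lem:1}(i) with $\zeta=e^{-c_0|x|/s}$ gives $|\D\phi_z|_s\lesssim1$ for $s\ge\ell$. By \eqref{eq:pert} with $\xi=e$ and $\sigma=0$, this extends to $s\ge r_0$. Hence $[\nabla\phi_z]_0\lesssim r_*^{d/2}$, and the moment bounds for $\nabla\phi_z$ follow from (R2) and stationarity.

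Next, $(z+\Lc)(\phi_z-\varphi)=-z\varphi$. Apply Lemma \ref{lem:1}(i) with $\zeta=e^{-c_0|x|/\ell}$ and take expectations. Stationarity and (R3) give
$$\av{|\nabla\phi_z-\nabla\varphi|^2}\lesssim\ell^{-2}\xi_{d,\beta}(\ell)^2\to0\qquad(\ell\to\infty).$$
Fatou's lemma gives the moment bounds for $\nabla\varphi$, and likewise for $\nabla\varphi^*$. Interpolation gives the convergence for all $p$.\qed

\subsubsection{Proof of Lemma \ref{lem:5}: Weighted estimate on the dual problem}

Write $\mathcal T:=\mathcal T_{a'^*}$ and $r_0:=r_*(a')\wedge\ell$. For $j\ge0$, let $\mathcal A_j$ be the union of the cells $\square_n$ with $2^j\le1+|n|<2^{j+1}$. Given $i,j\ge0$, put $s:=2^{i\wedge j}$, $t:=2^{i\vee j}$ and
$$\Theta_{ij}:=\Phi_\rho(t)/\Phi_\rho(s)\ \text{ if }\delta>0,\qquad\Theta_{ij}:=(t/s)^{\kappa_0}\ \text{ if }\delta=0 .$$
In both cases $\Theta_{ij}\ge2^{\kappa_0|i-j|}$.

\medskip\noindent
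\textbf{Step 1. Off-diagonal decay.} Almost surely,
\begin{equation}\label{eq:off}
\|1_{\mathcal A_i}\mathcal T1_{\mathcal A_j}\|_{L^2\to L^2}^2\lesssim\Phi_{r_0}(s)/\Phi_{r_0}(t).
\end{equation}
For bounded $|i-j|$ this is the energy estimate. If $j-i$ is large, a solution with data supported in $\mathcal A_j$ solves the homogeneous equation in $B_{t/C}$, while $\mathcal A_i\subset B_{Cs}$. So \eqref{eq:off} follows from Lemma \ref{lem:4}(i). If $i-j$ is large, apply the same argument to the transpose of $\mathcal T$, which is $\mathcal T_{a'}$.

The right-hand side of \eqref{eq:off} has expectation $\lesssim\Theta_{ij}^{-1}$. For $\delta=0$ this holds pointwise. For $\delta>0$ it follows from the hypothesis and the inequality
$$\frac{s+r_0}{t+r_0}\le\frac{s+\rho}{t+\rho}\Big(1+\frac{r_0}\rho\Big).$$
Set $F_{ij}:=1_{\mathcal A_i}\mathcal T(1_{\mathcal A_j}F)$. Since $f$ is deterministic, we conclude from this and from Lemma \ref{lem:2} that
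\begin{equation}\label{eq:Fij}
\|F_{ij}\|_{\X_2}\lesssim\Theta_{ij}^{-1/2}\|f\|_{L^2(\mathcal A_j)},\qquad\|F_{ij}\|_{\X_{s_0}}\lesssim\|f\|_{L^2(\mathcal A_j)} .
\end{equation}

\noindent
\textbf{Step 2. Summation.} Define $\vartheta\in(0,\frac12)$ by $1-2\vartheta=\max\{\kappa/\kappa_0,1-\beta/d\}$. We claim that
\begin{equation}\label{eq:wT}
w_\rho(2^i)\lesssim\Theta_{ij}^{1-2\vartheta}w_\rho(2^j).
\end{equation}
By monotonicity we may assume $i\ge j$. If $\delta=0$, then $m(t)/m(s)\lesssim(t/s)^\kappa$, which is enough. If $\delta>0$, let $y:=\frac{t+\rho}{s+\rho}\ge1$ and $x:=\frac t{sy}\ge1$. Then $w_\rho(t)/w_\rho(s)=x^\kappa y^{d-\beta}$ and $\Theta_{ij}=x^{\kappa_0}y^d$, which proves \eqref{eq:wT}.

Let $\frac1{s_1}=\frac{1-\vartheta}2+\frac\vartheta{s_0}$. H\"older's inequality, \eqref{eq:Fij} and \eqref{eq:wT} give
$$w_\rho(2^i)^{\frac12}\|F_{ij}\|_{\X_{s_1}}\lesssim2^{-\vartheta\kappa_0|i-j|/2}\,w_\rho(2^j)^{\frac12}\|f\|_{L^2(\mathcal A_j)} .$$
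Sum over $j$ and take the $\ell^2$ norm in $i$. Young's convolution inequality and \eqref{eq:w} finish the proof.\qed

\subsection{Proof of the control of the fluctuations}

\subsubsection{Proof of Proposition \ref{prop:1}: Effect of conditioning}

Let $(g,g')$ be the coupling of Lemma \ref{lem:6}(ii). Thus $g'$ has the law of $g$ conditioned on $E$, and $h:=g'-g$ satisfies $\E\|h\|_\Hc^2\le2p$. Set $a=A(g)$ and $a'=A(g')$, so that $|a'-a|\lesssim|h|$. By \eqref{eq:two} and Lemma \ref{lem:6}(i),
$$|Y_z(a')-Y_z(a)|\lesssim\|h\|_\Hc\Big(\sum_nm(1+|n|)\,[f_1+\nabla v']_n^2\,[e+\nabla\phi_z]_n^2\Big)^{\frac12}.$$
Take expectations and use the Cauchy--Schwarz inequality. In each term of the sum, apply H\"older's inequality with exponents $\frac{s_1}2$ and $\frac{s_1}{s_1-2}$. Since $a$ has the original law, Lemma \ref{lem:4}(ii) bounds the factor containing $\phi_z$. We obtain
$$\big|\av{Y_z\,|\,E}-\av{Y_z}\big|^2\lesssim p\sum_nm(1+|n|)\big(\E[f_1+\nabla v']_n^{s_1}\big)^{2/s_1}.$$
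If $\delta>0$, then $\beta<d$, and H\"older's inequality and (R2) give
$$\E\,r_*(a')^d\le\Pm(E)^{-1/p}\|r_*\|_{dp}^d\lesssim p^{d/\beta}.$$
Hence $\E(r_*(a')\wedge\ell)^d\lesssim\rho^d$. Since $m\le w_\rho$, Lemma \ref{lem:5} with $F=\frac12(0,a'^*f_1+f_2)$ concludes the proof.\qed

\subsubsection{Proof of Proposition \ref{prop:2}: Leading order of the derivative}

Constants may depend on $t$ and $f$ in this proof.

\medskip\noindent
\textbf{Step 1. The derivative of $Y_z$.} For $h\in\Hc$ we have $\sup|h|\lesssim\|h\|_\Hc$. By \eqref{eq:two} and Lemma \ref{lem:1}(i), the bounded variable $Y_z$ is therefore Lipschitz in the directions of $\Hc$, with a deterministic constant. Such a variable belongs to $\mathbb D^{1,2}$, and its Malliavin derivative is its almost sure G\^ateaux derivative \cite[Section 5.11]{Bo}.

Take $a'=A(g+\tau h)$ in \eqref{eq:two}, divide by $\tau$, and let $\tau\to0$. By Lemma \ref{lem:1}(i), $\nabla v'$ converges in $L^2$ with the weight $e^{c_0|x|/\ell}$ to $\nabla v$, where $v$ is the dual solution for $a$. Dominated convergence gives
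\begin{equation}\label{eq:DY}
(DY_z)_l=(f_1+\nabla v)\cdot\partial_lA(g)(e+\nabla\phi_z).
\end{equation}

\noindent
\textbf{Step 2. Reduction to a fixed $z$.} For $z\in\gamma_t$, let $Y_{z,L}$ be the observable with mass $z/L^2$ and test function $f^L$. Let $\bar v$ solve $(z+\bar\Lc^*)\bar v=\nabla\cdot(\bar a^*f_1+f_2)$, and set $V:=f_1+\nabla\bar v$. By the Fourier transform and the lower bound \eqref{eq:acc} for $\bar a$, the field $V$ is bounded in the Schwartz space uniformly in $z\in\gamma_t$. By \eqref{eq:cont} and its analogue for $\bar\Lc^*$,
$$X_L=\frac{\pi_*(L)^{1/2}}{2\pi i}\int_{\gamma_t}e^{zt}\big(Y_{z,L}-\av{Y_{z,L}}\big)\frac{dz}z,\qquad U=\frac1{2\pi i}\int_{\gamma_t}e^{zt}\,V\,\frac{dz}z .$$
Combine \eqref{eq:DY}, Lemma \ref{lem:6}(i), Lemma \ref{lem:4}(ii), and Lemma \ref{lem:5} with $a'=a$ and $\rho=1$. This gives $\pi_*(L)\av{\|DY_{z,L}\|_\Hf^2}\lesssim1$ uniformly in $z$ and $L\ge1$. By \eqref{eq:stat}, the same bound holds for $M^*V^L$. Thus $X_L\in\mathbb D^{1,2}$, and by dominated convergence it suffices to prove, for fixed $z$,
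\begin{equation}\label{eq:fixz}
\pi_*(L)\big\langle\|DY_{z,L}-M^*V^L\|_\Hf^2\big\rangle\to0 .
\end{equation}

\noindent
\textbf{Step 3. Two-scale expansion.} Constants may now depend on $z$, and repeated indices are summed. Let $v$ be the dual solution for $Y_{z,L}$, and set $\mathcal E:=f_1^L+\nabla v-V_i^L(e_i+\nabla\varphi_i^*)$. Then
$$(DY_{z,L}-M^*V^L)_l=\mathcal E\cdot\partial_lA(g)(e+\nabla\phi_{z/L^2})+V_i^L(e_i+\nabla\varphi_i^*)\cdot\partial_lA(g)(\nabla\phi_{z/L^2}-\nabla\varphi).$$
The contribution of the second term to \eqref{eq:fixz} tends to zero by \eqref{eq:stat} and Lemma \ref{lem:4}(ii).

For the first term, let $\psi:=v-L\bar v^L-\varphi_i^*V_i^L$, so that $\mathcal E=\nabla\psi+\varphi_i^*\nabla V_i^L$. By skew-symmetry, $\nabla\cdot(V_i^L\nabla\cdot\sigma_i^*)=-\nabla\cdot(\sigma_i^*\nabla V_i^L)$. The equations for $v$ and $\bar v$ therefore give
$$\frac z{L^2}\psi-\nabla\cdot a^*\nabla\psi=-\frac z{L^2}\varphi_i^*V_i^L+\nabla\cdot\big((a^*\varphi_i^*-\sigma_i^*)\nabla V_i^L\big).$$
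The weight $\zeta:=(N+|x|/L)^d$ is admissible in Lemma \ref{lem:1}(i) for $N=N(z)$ large. With (R3), this yields
$$\Big\langle\int\zeta^2|\mathcal E|^2\Big\rangle\lesssim L^{-d}\Big(\frac{\xi_{d,\beta}(L)}L\Big)^2 .$$
Moreover $\|\mathcal E\|_{\X_{s_0}}^2\lesssim L^{-d}$ by Lemmas \ref{lem:2} and \ref{lem:4}(ii). Define $s>2$ by $\frac2s=\frac12+\frac1{s_0}$. Since $m(1+|n|)\lesssim m(L)\zeta(n)$,
$$\sum_nm(1+|n|)\|[\mathcal E]_n\|_s^2\lesssim m(L)\sum_n\zeta(n)\|[\mathcal E]_n\|_2\,\|[\mathcal E]_n\|_{s_0}\lesssim\frac1{\pi_*(L)}\,\frac{\xi_{d,\beta}(L)}L .$$
By Lemma \ref{lem:6}(i), H\"older's inequality and Lemma \ref{lem:4}(ii), the left-hand side controls the mean square $\Hf$-norm of the first term. This proves \eqref{eq:fixz}.\qed

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{th:1}: Fluctuations of the time dependent flux}

By truncation and Fatou's lemma we may assume that $f$ has compact support. Let $X:=\int f\cdot Z(T)$ and $\rho(p):=p^{1/\beta}\wedge\sqrt T$. Since $\ell\le\sqrt T$ on $\gamma_T$, Proposition \ref{prop:1} applies with $\rho=\rho(p)$ along the whole contour. By \eqref{eq:cont} and \eqref{eq:gam},
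$$|\av{X\,|\,E}|\le N(p):=C\sqrt p\,\Big(\int w_{\rho(p)}(1+|x|)|f|^2\Big)^{\frac12}\qquad\text{whenever }\Pm(E)\ge e^{-p}.$$
Each of the events $\{\pm X>N(p)\}$ therefore has probability less than $e^{-p}$. This holds for every $p\ge2$. Since $N(jp)\le j^bN(p)$ for $j\ge1$, with $b:=\frac12+\frac\delta{2\beta}$, we get
$$\av{|X|^p}\le N(p)^p\Big(1+2\sum_{j\ge1}(j+1)^{bp}e^{-jp}\Big)\le N(p)^p\Big(1+2\Big(\sum_{j\ge1}(j+1)^be^{-j}\Big)^p\Big).$$
This is \eqref{eq:main}.\qed

\subsubsection{Proof of Corollary \ref{cor:1}}

Let $\rho=p^{1/\beta}\wedge\sqrt T$. By \eqref{eq:w}, $\int w_\rho(1+|x|)G_r^2\lesssim r^{-d}w_\rho(r)$, which gives \eqref{eq:c1}. If $r\le\sqrt T$, then $w_\rho(r)\le w_\rho(\sqrt T)\lesssim\mu_\beta(T)^2$. This proves (i).

In (ii) we have $\rho\le r$, so
$$\int w_\rho(1+|x|)|f|^2\lesssim\int_1^rs^{1-d}w_\rho(s)\,ds+r^2\int_r^\infty s^{-d-1}m(s)\,ds .$$
The last term is $\lesssim r^{2-d}m(r)\lesssim\xi_{d,\beta}(r)^2$. Also $\int_1^rs^{1-d}m(s)\,ds\lesssim\xi_{d,\beta}(r)^2$, which settles the case $\delta=0$. If $\delta>0$ and the equation is scalar or $d=2$, then $\beta<\beta_0<2$, and the first integral is
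$$\lesssim r^\delta\int_0^rs^{1-\beta_0}ds\lesssim r^{2-\beta}.$$
In the remaining case we use $w_\rho\lesssim p^{\delta/\beta}m$ and $1+\delta/\beta=\beta_0/\beta$.\qed

\subsubsection{Proof of Corollary \ref{cor:2}: Decay of the semigroup}

Fix $p\ge2$ and set
$$\mathcal U(T):=\Big\|\Big(\fint_{B_{\sqrt T}}|u(T)|^2\Big)^{\frac12}\Big\|_p,\qquad\mathcal V(T):=\Big\|\Big(T\fint_{B_{2\sqrt T}}|\nabla u(T)|^2\Big)^{\frac12}\Big\|_p .$$
Apply Lemma \ref{lem:1}(iii) with $\zeta=e^{-c_0|x|/\sqrt T}$ and $u(T)=e^{-T\Lc/2}u(T/2)$. Cover $\R^d$ by balls of radius $\sqrt{T/2}$, and use stationarity and the triangle inequality in $L^{p/2}$. This gives
$$\mathcal U(T)\lesssim T^{-1/2},\qquad\mathcal V(T)\lesssim\mathcal U(T/2).$$

Let $\chi\in C_c^\infty(B_1)$ be an even probability density, and let $r=\epsilon\sqrt T$ with $\epsilon\le1$ and $T\ge1$. Since $\chi^r\star u(T)=\nabla\chi^r\star(q(T)-\av{q(T)})$, Theorem \ref{th:1} and \eqref{eq:w} yield
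$$\|\chi^r\star u(T)\|_p\lesssim\sqrt p\;r^{-1-\frac d2}\mu_\beta(T)=\sqrt p\;\epsilon^{-1-\frac d2}\eta_\beta(T).$$
Moreover $\|u-\chi^r\star u\|_{L^2(B_{\sqrt T})}\le r\|\nabla u\|_{L^2(B_{2\sqrt T})}$. Therefore
$$\mathcal U(T)\le C\epsilon\,\mathcal U(T/2)+C\epsilon^{-1-\frac d2}\sqrt p\;\eta_\beta(T).$$
For $T\ge2$ we have $\eta_\beta(T/2)\lesssim\eta_\beta(T)$. For a small fixed $\epsilon$, the ratio $\mathcal R:=\mathcal U/(\sqrt p\,\eta_\beta)$ thus satisfies $\mathcal R(T)\le\frac12\mathcal R(T/2)+C$. It is bounded on $[1,2]$, hence on $[1,\infty)$. The bound on $\mathcal V$ follows. Larger balls are handled by covering and stationarity.\qed

\subsubsection{Proof of Theorem \ref{th:2}: Scaling limit}

The statements on $Z$ follow from Proposition \ref{prop:2}, Lemma \ref{lem:7} and \eqref{eq:U}. Joint convergence follows by applying Lemma \ref{lem:7} to linear combinations.

For $u$, let $L=\sqrt T$, take $\chi$ as in the previous proof, and set $f:=(-\nabla\chi^\epsilon,0)$. Then
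$$\eta_\beta(T)^{-1}\big(\chi^{\epsilon L}\star u(T)\big)(0)=\pi_*(L)^{\frac12}\int f^L\cdot Z(L^2),$$
and the same identity relates $\bar u_W$ to $\bar Z_W$. So the claims hold for the mollified fields, for each fixed $\epsilon$. By stationarity and Corollary \ref{cor:2},
$$\|u(T)-\chi^{\epsilon L}\star u(T)\|_2\le\epsilon L\|\nabla u(T)\|_2\lesssim\epsilon\,\eta_\beta(T).$$
The same bound holds for $\bar u_{Kg}$, by \eqref{eq:stat} applied to the second derivatives of the homogenized heat kernel. For white noise it follows from a direct computation. Let $T\to\infty$ and then $\epsilon\to0$.\qed

\subsubsection{Proof of Corollary \ref{cor:3}: Long-time tail}

For $\beta>d$, Plancherel's theorem shows that the variance of $\bar u_W(1,0)$ is $(2\pi)^{-d}\int\xi\cdot Q\xi\,e^{-2\xi\cdot\bar s\xi}d\xi=\Lambda$.

For $\beta\le d$, the variable $\bar u_{Kg}(T)=(K\cdot\nabla\bar\Gamma_T)\star g$ is Gaussian. With $L=\sqrt T$, its variance is
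$$L^{-2-d}\int c(x)\Psi(x/L)\,dx .$$
If $\beta<d$, the integral divided by $L^{d-\beta}$ tends to $c_\infty\int|y|^{-\beta}\Psi$ by dominated convergence. If $\beta=d$, it equals $\Psi(0)\int_{B_L}c+O(1)$, and $\int_{B_L}c\sim c_\infty|\mathbb S^{d-1}|\log L$. Theorem \ref{th:2} now gives both limits.

Under the last assumptions, $e\cdot K=\av{(e+\nabla\varphi)\cdot A'(g)(e+\nabla\varphi)}>0$, so $K\ne0$. For $\beta>d$, the bound $Q\ge K(\int c)K^*$ gives $\Lambda>0$. For $\beta\le d$, we use that $\hat\Psi(\xi)=(K\cdot\xi)^2e^{-2\xi\cdot\bar s\xi}$ is nonnegative and nonzero, and that $|y|^{-\beta}$ has a positive Fourier transform when $\beta<d$.\qed

\subsubsection{Proof of Theorem \ref{th:3}: Necessity of the growth in time}

Fix $\epsilon\in(0,\frac12)$ with $(4+d)\epsilon<\varepsilon$, and set
$$b:=\tfrac{\beta_c}2-\epsilon,\qquad\alpha:=1-b,\qquad\epsilon':=\epsilon(1-\tfrac\theta2),\qquad R:=L^{1+\epsilon}.$$
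Constants may depend on $\epsilon$ and $\theta$.

\medskip\noindent
\textbf{Step 1. A singular self-similar solution.} Write $s=|x|$ and $P=x\otimes x/s^2$. In the scalar case let $\psi_{\rm in}(x):=x_1$ and
$$\tilde a:=P+\tfrac{\alpha(\alpha+d-2)}{d-1}(\mathrm{Id}-P).$$
For systems let $\psi_{\rm in}(x):=x/\sqrt d$ and $j:=\frac{d-2}2$. Let $\tilde a$ act as the identity on matrices orthogonal to $P$ and $\mathrm{Id}$, and set
$$\tilde a\big(XP+Y(\mathrm{Id}-P)\big):=(X+jY)P+\frac{jX+(j^2+\epsilon^2)Y}{d-1}(\mathrm{Id}-P).$$
This map is symmetric. It is positive definite, because its quadratic form on this plane is $(X+jY)^2+\epsilon^2Y^2$. In both cases $e:=\nabla\psi_{\rm in}$ has norm one, and
$$\nabla\cdot\tilde a\nabla\big(H(s)s^{-b}\psi_{\rm in}\big)=\Big(H''+\frac{d+2\alpha-1}sH'\Big)s^{-b}\psi_{\rm in}\qquad(x\ne0).$$
Indeed, the operator acts on the radial profile $s^\alpha H$ as $\partial_s^2+\frac{d-1}s\partial_s-\frac{\alpha(\alpha+d-2)}{s^2}$. For systems this follows from $\alpha(\alpha+d-2)=\epsilon^2-j^2$ and the formula $\nabla\cdot(XP+Y(\mathrm{Id}-P))=(X'+\frac{d-1}s(X-Y))\frac xs$ for radial $X,Y$.

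The equation $\partial_tH=H''+\frac{d+2\alpha-1}sH'$ with $H(0,s)=s^b$ is solved by
$$H(t,s)=C\,t^{b/2}\,{}_1F_1\big(-\tfrac b2;\tfrac d2+\alpha;-\tfrac{s^2}{4t}\big)$$
for a suitable $C>0$. For $a_2>\max\{a_1,0\}$, Kummer's function ${}_1F_1(a_1;a_2;-y)$ is positive for $y\ge0$ and asymptotic to $\frac{\Gamma(a_2)}{\Gamma(a_2-a_1)}y^{-a_1}$. Its derivative is a multiple of ${}_1F_1(a_1+1;a_2+1;-y)$; see \cite[Chapter 13]{DLMF}. Hence $H\simeq(\sqrt t+s)^b$ and $s|H'|\lesssim H$.

Choose $c_1>0$ such that $a^0:=c_1\tilde a$ has norm at most one, and set $\psi^0:=H(c_1t,s)s^{-b}\psi_{\rm in}$. Then
$$|\nabla\psi^0|\lesssim(1+\sqrt t/|x|)^b .$$
Since $b<\frac d2\le d-1$, this gradient is locally square integrable, and the flux through small spheres around the origin tends to zero. So $\psi^0$ is a weak solution of $\partial_t\psi^0=\nabla\cdot a^0\nabla\psi^0$ on $\R^d$ with initial value $\psi_{\rm in}$. Integrating by parts, we find for $L^2/2\le t\le L^2$
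\begin{equation}\label{eq:sig}
e\cdot\int G_r\nabla\psi^0(t)=\frac2{r^2}\int G_r\,\psi_{\rm in}\cdot\psi^0(t)\gtrsim(L/r)^b .
\end{equation}

\noindent
\textbf{Step 2. The ensemble.} Let $k=d$ and
$$A(y):=\frac{\mathrm{Id}+|y|^2a^0(y)}{1+|y|^2}.$$
This map satisfies \eqref{eq:ell} for some $\lambda>0$, and $|\nabla A(y)|\lesssim(1+|y|)^{-1}$. Let the components of $g$ be independent, with spectral density $\hat c(\xi)=c_2|\xi|^{\beta-d}(1+|\xi|^2)^{-2d}$. Their covariance is a multiple of the convolution of $|x|^{-\beta}$ with a bounded, exponentially decaying kernel. So \eqref{eq:cov} holds for small $c_2$. By Sobolev's embedding, $\sup_{B_1}|g|$ has all moments. Hence $\Pm(\sup_{B_R}|g|\le L^\epsilon)\ge\frac12$ for large $L$.

Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and set
$$h(x):=L^{3\epsilon}\chi(x/R)\frac x{\sqrt{1+|x|^2}} .$$
Here $\|h\|_\Hc^2=C\int|\hat h|^2/\hat c$. Thus $\|h_0(\cdot/N)\|_\Hc\lesssim N^{\beta/2}$ for $N\ge1$, uniformly for $h_0$ in a bounded subset of $C_c^\infty$. A dyadic partition of unity gives
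$$\|h\|_\Hc^2\lesssim L^{6\epsilon}R^\beta\le p:=L^{\beta+(6+d)\epsilon}.$$
Let $E:=\{\sup_{B_R}|g-h|\le L^\epsilon\}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give $\frac12\le\Pm(E)^{1/2}e^{\|h\|_\Hc^2/2}$. Therefore $\Pm(E)\ge e^{-Cp}$.

On $E$ we have $|a-a^0|\lesssim L^{-2\epsilon}\le R^{-\epsilon}$ for $1\le|x|\le R$. Consequently $|a-a^0|\lesssim|x|^{-\epsilon'}+|x|/R$ on all of $\R^d$.

\medskip\noindent
\textbf{Step 3. Stability.} The function $v:=\psi_{\rm in}+\phi-\psi^0$ solves $\partial_tv+\Lc v=\nabla\cdot S$, $v(0)=0$, where $S:=(a-a^0)\nabla\psi^0$. On $E$ and for $t\le L^2$,
$$|S(t,x)|\lesssim L^{-\epsilon'}\Big(\Big(\frac L{|x|}\Big)^{b'}+\frac{|x|}L\Big),\qquad b':=b+\epsilon'<\frac{\beta_c}2 .$$
We claim that on $E$
\begin{equation}\label{eq:err}
\fint_{L^2/2}^{L^2}\Big|\int G_r\nabla v(t)\Big|\,dt\lesssim L^{-\epsilon'}(L/r)^{\beta_c/2}.
\end{equation}
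For systems, Lemma \ref{lem:1}(iii) with $\zeta=e^{-c_0|x|/L}$ gives $\fint_0^{L^2}\|\zeta\nabla v\|_{L^2}^2\lesssim L^{d-2\epsilon'}$. Since $\|G_r/\zeta\|_{L^2}\lesssim r^{-d/2}$, \eqref{eq:err} follows.

In the scalar case, let $\Gamma_\tau(x,y)$ be the heat kernel of $\Lc$. Aronson's bound \cite{Ar} reads $\Gamma_\tau(x,y)\lesssim\tau^{-d/2}e^{-|x-y|^2/(C\tau)}$. Lemma \ref{lem:1}(iii), applied to $u_0=\Gamma_{\tau/2}(x,\cdot)$, then gives
$$\big\|e^{c_0|x-\cdot|/\sqrt\tau}\,\nabla_y\Gamma_\tau(x,\cdot)\big\|_{L^2}\lesssim\tau^{-\frac12-\frac d4}.$$
By Duhamel's formula, the Cauchy--Schwarz inequality and $b'<1$,
$$|v(t,x)|\lesssim L^{-\epsilon'}\int_0^t\tau^{-\frac12}\Big(\Big(\frac L{\sqrt\tau}\Big)^{b'}+1+\frac{|x|}L\Big)d\tau\lesssim L^{-\epsilon'}(L+|x|).$$
An integration by parts gives \eqref{eq:err}.

\medskip\noindent
\textbf{Step 4. Conclusion.} The right-hand side of \eqref{eq:err} equals $L^{-\epsilon\theta/2}(L/r)^b$, which is negligible compared with \eqref{eq:sig}. Since $\nabla\phi=\nabla\psi^0+\nabla v-e$, we have on $E$, for large $L$,
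$$\fint_{L^2/2}^{L^2}\Big|\int G_r\nabla\phi(t)\Big|\,dt\gtrsim(L/r)^b .$$
As $\Pm(E)^{1/p}\gtrsim1$, Minkowski's inequality yields
$$\sup_{L^2/2\le T\le L^2}\|\nabla\phi(T)\star G_r\|_{\psi_2}\gtrsim p^{-\frac12}(L/r)^b\ge L^{-(4+d)\epsilon}\,r^{-\frac\beta2}(L/r)^{\frac{\beta_c-\beta}2}.$$
This proves the theorem.\qed

\appendix
\section{Probabilistic tools}\label{app}

Let $\Hf$ be the Hilbert space generated by the integrable fields $b:\R^d\to\R^k$ under the product
$$(b,b')_\Hf:=\iint b(x)\cdot c(y-x)b'(y)\,dx\,dy .$$
The Cameron--Martin space $\Hc$ consists of the functions $h=\av{Ng(\cdot)}$, where $N$ lies in the closed linear span of $g$, with $\|h\|_\Hc:=\|N\|_2$. In particular $|\int b\cdot h|\le\|b\|_\Hf\|h\|_\Hc$.

The Malliavin derivative $D$ takes values in $\Hf$, with $D\int b\cdot g=b$, and $\mathbb D^{1,2}$ is its domain in $L^2$. Let $\mathcal N\ge0$ be the Ornstein--Uhlenbeck operator. For centered $X\in\mathbb D^{1,2}$ and $F\in C^1$ with bounded derivative, we have (see \cite[Chapter 2]{NP})
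\begin{equation}\label{eq:Mal}
\|\av{DX}\|_\Hf^2\le\av{X^2}\le\av{\|DX\|_\Hf^2},\qquad\av{XF(X)}=\big\langle F'(X)\,(DX,(1+\mathcal N)^{-1}DX)_\Hf\big\rangle .
\end{equation}
By Mehler's formula, $(1+\mathcal N)^{-1}$ commutes with translations and is a contraction on square integrable random variables with values in a separable Banach space.

Set $\tn b^2:=\sum_nm(1+|n|)\|b\|_{L^1(\square_n)}^2$. For $\beta=d$, the first estimate below is essentially in \cite[Section 2.1]{DFG}.

\begin{lemma}\label{lem:6}
\begin{itemize}
\item[(i)] We have $\|b\|_\Hf^2\le\iint(1+|x-y|)^{-\beta}|b(x)||b(y)|\lesssim\tn b^2$, and $\int|b||h|\lesssim\tn b\,\|h\|_\Hc$ for $h\in\Hc$.
\item[(ii)] If $\Pm(E)\ge e^{-p}$, there is a coupling of $g$ with a field $g'$, distributed as $g$ conditioned on $E$, such that $g'-g\in\Hc$ and $\E\|g'-g\|_\Hc^2\le2p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\sigma$ with $(d-\beta)_+<\sigma<d$, and write $s=1+|n|$. Split the following sum into the region $|n'-n|\le s/2$, the rest of the region $|n'|\le2s$, and the region $|n'|>2s$:
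$$\sum_{n'}(1+|n-n'|)^{-\beta}(1+|n'|)^{-\sigma}\lesssim m(s)s^{-\sigma}+s^{d-\beta-\sigma}\lesssim m(s)s^{-\sigma}.$$
Schur's test gives $\sum_{n,n'}(1+|n-n'|)^{-\beta}b_nb_{n'}\lesssim\sum_nm(1+|n|)b_n^2$, which is the first claim. The second follows by applying the first to the field $|b|h/|h|$.

(ii) Let $(N_j)$ be an orthonormal basis of the closed linear span of $g$, and set $h_j:=\av{N_jg(\cdot)}$. Then $(h_j)$ is an orthonormal basis of $\Hc$, and $g=\sum_jN_jh_j$ almost surely in $L^2_{\rm loc}$. The law of $(N_j)$ conditioned on $E$ has relative entropy $\log(1/\Pm(E))\le p$ with respect to the standard Gaussian product measure. Talagrand's inequality (\cite{Ta}; see \cite{FU} for infinite dimension) bounds the squared quadratic transportation distance by twice the relative entropy. It provides a coupling with $\E\sum_j(N_j'-N_j)^2\le2p$. Take $g':=\sum_jN_j'h_j$.
\end{proof}

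By (i) and \eqref{eq:w}, for a stationary field $B$, a Schwartz function $V$ and $L\ge1$,
\begin{equation}\label{eq:stat}
\pi_*(L)\big\langle\|BV^L\|_\Hf^2\big\rangle\lesssim\pi_*(L)\big\langle\tn{BV^L}^2\big\rangle\lesssim\big\langle\|B\|_{L^1(\square_0)}^2\big\rangle\,\sup_x(1+|x|)^{4d}|V(x)|^2 .
\end{equation}
By Lemma \ref{lem:4}(ii), $\av{\|M\|_{L^1(\square_0)}^2}$ is finite. For $\beta>d$ we set $\tilde M:=(1+\mathcal N)^{-1}M$ and define
\begin{equation}\label{eq:Q}
Q:=\text{the symmetric part of }\int\big\langle M(0)\,c(y)\,\tilde M(y)^*\big\rangle\,dy .
\end{equation}
Averaging the base point over $\square_0$ and summing over cells shows that this integral converges absolutely. It also shows that $Q$ is a continuous quadratic function of $M$ for the norm $\av{\|M\|_{L^1(\square_0)}^2}^{1/2}$.

\begin{lemma}\label{lem:7}
Let $U$ be a Schwartz field, and let $X_L\in\mathbb D^{1,2}$ be centered variables satisfying \eqref{eq:DX}.
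\begin{itemize}
\item[(i)] If $\beta\le d$, then $\|X_L-\pi_*(L)^{1/2}\int U^L\cdot Kg\|_2\to0$.
\item[(ii)] If $\beta>d$, then $X_L$ converges in law, with its second moment, to a centered Gaussian of variance $\sigma^2:=\int U\cdot QU$. Moreover $Q\ge K(\int c)K^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Poincar\'e inequality in \eqref{eq:Mal}, it suffices to show that $\pi_*(L)\av{\|(M-K)^*U^L\|_\Hf^2}\to0$. By \eqref{eq:stat}, truncating $M$ produces an error that is small uniformly in $L$. So we may assume that $M$ is bounded. Its covariance $C_M$ is then bounded, and it vanishes at infinity by mixing. Splitting the double integral at $|x-y|=N$ and using Lemma \ref{lem:6}(i), we get
$$\pi_*(L)\big\langle\|(M-K)^*U^L\|_\Hf^2\big\rangle\le\frac{C_{N,U,M}}{m(L)}+C_U\sup_{|y|\ge N}|C_M(y)| .$$
Since $m(L)\to\infty$, the claim follows on letting $L\to\infty$ and then $N\to\infty$.

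(ii) Let $J_L:=(DX_L,(1+\mathcal N)^{-1}DX_L)_\Hf$. By \eqref{eq:DX} and \eqref{eq:stat}, up to an error that tends to zero in $L^1$,
$$J_L=\int\Big(L^{-d}\int U(\tfrac xL)\cdot M(x)\,c(y)\,\tilde M(x+y)^*\,U(\tfrac{x+y}L)\,dx\Big)dy .$$
We show that this expression tends to $\sigma^2$ in $L^1$. By \eqref{eq:stat} and the continuity of $Q$, we may again assume that $M$ is bounded. For each $y$, the ergodic theorem gives the convergence of the inner integral to $\int U\cdot\av{M(0)c(y)\tilde M(y)^*}U$. Since $c\in L^1$, dominated convergence applies. Thus $J_L\to\sigma^2$ in $L^1$.

By \eqref{eq:Mal}, $\av{X_L^2}=\av{J_L}\to\sigma^2$. The characteristic function $\psi_L$ of $X_L$ satisfies
$$|\psi_L'(\tau)+\tau\sigma^2\psi_L(\tau)|\le|\tau|\,\av{|J_L-\sigma^2|},$$
so $\psi_L(\tau)\to e^{-\sigma^2\tau^2/2}$.

Finally, $(1+\mathcal N)^{-1}$ is a nonnegative operator that fixes constants. Hence $\av{(b,(1+\mathcal N)^{-1}b)_\Hf}\ge\|\av b\|_\Hf^2$ for random $b$. Take $b=L^{d/2}M^*U^L$, for any Schwartz field $U$, and let $L\to\infty$. This gives $\int U\cdot QU\ge\int U\cdot K(\int c)K^*U$.
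\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Armstrong and T. Kuusi. \emph{Elliptic homogenization from qualitative to quantitative}. arXiv:2210.06488.

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem{Ar} D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

\bibitem{Bo} V. I. Bogachev. \emph{Gaussian measures}. American Mathematical Society, 1998.

\bibitem{Cl} N. Clozeau. Optimal decay of the parabolic semigroup in stochastic homogenization for correlated coefficient fields. arXiv:2102.07452.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez. \emph{Weights, extrapolation and the theory of Rubio de Francia}. Birkh\"auser, 2011.

\bibitem{DG} E. De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 135--137.

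\bibitem{DFG} M. Duerinckx, J. Fischer and A. Gloria. Scaling limit of the homogenization commutator for Gaussian coefficient fields. \emph{Ann. Appl. Probab.} 32 (2022); arXiv:1910.04088.

\bibitem{DO} M. Duerinckx and F. Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. \emph{Stoch. PDE: Anal. Comp.} 8 (2020); arXiv:1903.02329.

\bibitem{EMDB} M. H. Ernst, J. Machta, J. R. Dorfman and H. van Beijeren. Long time tails in stationary random media. I. Theory. \emph{J. Stat. Phys.} 34 (1984).

\bibitem{Fe} W. Feller. \emph{An introduction to probability theory and its applications}, Vol. II, 2nd edition. Wiley, 1971.

\bibitem{FU} D. Feyel and A. S. \"Ust\"unel. Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \emph{Probab. Theory Related Fields} 128 (2004), 347--385.

\bibitem{FO} J. Fischer and F. Otto. Sublinear growth of the corrector in stochastic homogenization: optimal stochastic estimates for slowly decaying correlations. \emph{Stoch. PDE: Anal. Comp.} 5 (2017), 220--255.

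\bibitem{GNO15} A. Gloria, S. Neukamm and F. Otto. Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics. \emph{Invent. Math.} 199 (2015), 455--515.

\bibitem{GNO20} A. Gloria, S. Neukamm and F. Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88 (2020), 99--170.

\bibitem{GNO21} A. Gloria, S. Neukamm and F. Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. \emph{Anal. PDE} 14 (2021). Numbering as in arXiv:1910.05530.

\bibitem{GO} A. Gloria and F. Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290.

\bibitem{JO} M. Josien and F. Otto. The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization. \emph{J. Funct. Anal.} 283 (2022); arXiv:2005.08811.

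\bibitem{Ko} S. M. Kozlov. Averaging of random operators. \emph{Mat. Sb.} 109(151) (1979), 188--202.

\bibitem{KW} D. S. Kurtz and R. L. Wheeden. Results on weighted norm inequalities for multipliers. \emph{Trans. Amer. Math. Soc.} 255 (1979), 343--362.

\bibitem{Ma} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986), 445--446.

\bibitem{Me} N. G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{Mo} J.-C. Mourrat. Variance decay for functionals of the environment viewed by the particle. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011); arXiv:0902.0204.

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal approximations with Malliavin calculus}. Cambridge University Press, 2012.

\bibitem{DLMF} F. W. J. Olver et al., editors. \emph{NIST handbook of mathematical functions}. Cambridge University Press, 2010.

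\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random fields} (Esztergom, 1979), Colloq. Math. Soc. J\'anos Bolyai 27.

\bibitem{Ta} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\end{thebibliography}
\end{document}
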